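\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\cL{\mathcal L}
\newcommand\Wr{\mathsf W}
\newcommand\TC{\mathsf{TC}^0}
\newcommand\PWP{\mathrm{PowerWP}}
\newcommand\Zero{\mathrm{Zero}}
\newcommand\GL{\mathrm{GL}}

\begin{document}

\title{The power word problem for solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganardi, Lohrey and Zetzsche asked whether the power word problem of every finitely generated solvable linear group is in $\TC$. We prove that this is true for non-uniform circuits, over every field. For uniform circuits and in characteristic zero, we reduce the problem to testing whether a lacunary polynomial vanishes at one fixed algebraic point. This gives a positive answer whenever the algebraic ratios of eigenvalues form a group of rank at most one, and it reduces all other cases to $2\times2$ matrices over number fields. In positive characteristic, we give a deterministic polynomial-time algorithm for every finitely generated solvable linear group. The uniform question is left open in rank at least two and in positive characteristic.
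\end{abstract}

\section{Introduction}

A \emph{power word} over a finitely generated group $G$ is a product
\[w_1^{e_1}w_2^{e_2}\dotsm w_k^{e_k},\]
where the $w_i$ are words in the generators and the $e_i$ are integers written in binary. The \emph{power word problem} $\PWP(G)$ asks whether such a product is trivial in $G$. It was introduced by Lohrey and Wei\ss, who placed it in $\TC$ for nilpotent groups and for wreath products of an abelian group by $\ZZ$~\cite{LW19}. Figelius, Ganardi, Lohrey and Zetzsche then treated iterated wreath products of free abelian groups, and with them free solvable groups~\cite{FGLZ20}. More recently, Ganardi, Lohrey and Zetzsche obtained the same bound for the group generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\alpha&0\\0&1\end{smallmatrix}\right)$,
for any nonzero complex number $\alpha$~\cite{GLZ23}. The ordinary word problem of every finitely generated solvable linear group is in $\TC$~\cite{KL18}, and they asked whether this extends to the power word problem~\cite[Section~5]{GLZ23}. For this class as a whole, the best previous algorithm we know of is the randomized polynomial-time algorithm for the compressed word problem of linear groups~\cite{Loh14}.

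We give three results on this question. First, $\PWP(G)$ has threshold circuits of constant depth and polynomial size for \emph{every} finitely generated solvable linear group (Theorem~\ref{thm:nonuniform}), and hence for every finitely generated metabelian group. Second, in characteristic zero, we attach to $G$ an integer $\rho$, the rank of the group of those ratios of eigenvalues that are algebraic numbers. We reduce $\PWP(G)$ in uniform $\TC$ to the evaluation of lacunary polynomials at a fixed point with $\rho$ algebraic coordinates. When $\rho\le1$ this puts $\PWP(G)$ in uniform $\TC$, whatever the size of the matrices and the transcendence degree of the field (Theorem~\ref{thm:main}). Third, in positive characteristic, $\PWP(G)$ is always in deterministic polynomial time (Theorem~\ref{thm:charp}).

The question of~\cite{GLZ23} is stated for uniform circuits, and in that form we do not answer it completely. We do not obtain uniform $\TC$ in positive characteristic. In characteristic zero with $\rho\ge2$ we do not even obtain deterministic polynomial time. We show, however, that what is missing in characteristic zero is equivalent to a problem on number fields that does not involve groups (Corollary~\ref{cor:equiv}).

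The entries of a power word in triangular matrices are sums of polynomially many terms, each a small coefficient times a product of huge powers of fixed elements. In characteristic zero we cut such a sum into pieces by a Gap Theorem, which follows from a Wronskian bound on its valuation. This method is due to Chattopadhyay, Grenet, Koiran, Portier and Strozecki~\cite{CGKPS13,CGKPS13b}, who used it to test sums of products of powers of univariate polynomials for zero. The version for function fields that we need is a local form of the inequality of Voloch~\cite{Vol85} and of Brownawell and Masser~\cite{BM86}. We prove it for completeness and claim no novelty for it.

Sums of this kind have also been studied over other fields. With a single algebraic base they are handled by Lenstra's Gap Theorem~\cite{Len99}, which was turned into a $\TC$ algorithm in~\cite{GLZ23}. In positive characteristic, Derksen~\cite{Der07} and Adamczewski and Bell~\cite{AB12} used Cartier operators to describe their zeros by finite automata. The size of such automata may grow exponentially with the number of terms. We avoid this by keeping only a linear span of states, as in the identity test of Raz and Shpilka~\cite{RS05}.

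\section{Valuations in function fields}\label{sec:val}

Throughout this section, $L$ is a function field in one variable over a field $K$ of characteristic zero, and $K$ is algebraically closed in $L$. We refer to~\cite{Sti09} for the basic theory. Places are identified with their normalized valuations. For a divisor $E=\sum_wE_w\,w$, the space $\cL(E)$ consists of the $f\in L$ with $w(f)\ge-E_w$ for all $w$. We fix $x\in L\setminus K$ and write $f'=df/dx$. The constants of this derivation are the elements of $K$.

Fix a place $v$ and a tuple $\theta=(\theta_1,\dotsc,\theta_r)$ of nonzero elements of $L$, and write $\theta^a=\theta_1^{a_1}\dotsm\theta_r^{a_r}$ for $a\in\ZZ^r$. We choose an effective divisor $E$ such that
\begin{itemize}
\item the support of $E$ contains $v$ and all the zeros of $dx$,
\item $E_w\ge1+w(dx)$ for every $w$ in the support of $E$,
\item $\theta_l'/\theta_l\in\cL(E)$ for $1\le l\le r$.
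\end{itemize}
Such a divisor exists, and it can be chosen so that $\cL(E)$ also contains any prescribed finite subset of $L$. Let $C=\deg E$, and let $\delta$ be a positive integer.

\begin{theorem}\label{thm:val}
Let $S=\sum_{j=1}^tc_j\theta^{a_j}$ with $c_j\in\cL(\delta E)$ and $a_j\in\ZZ^r$. If $S\neq0$, then
\[v(S)\le\max_jv(\theta^{a_j})+Ct(t+2\delta).\]
\end{theorem}

The point is that the second term does not depend on the exponents. The proof compares two estimates for the Wronskian
\[\Wr(f_1,\dotsc,f_m)=\det\bigl(f_j^{(i)}\bigr)_{0\le i<m,\ 1\le j\le m},\]
which is nonzero exactly when $f_1,\dotsc,f_m$ are linearly independent over $K$. We first record the effect of one derivative.

\begin{lemma}\label{lem:deriv}
For all $f\in L$ we have $v(f')\ge v(f)-C$. If $f\in\cL(sE)$ with $s\ge0$, then $f'\in\cL((s+1)E)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at a place $w$. Then $w(f')=w(df/d\pi)-w(dx)$. Expanding $f$ in powers of $\pi$ shows that $w(df/d\pi)\ge w(f)-1$, and that $w(df/d\pi)\ge0$ when $w(f)\ge0$. If $w$ is in the support of $E$, we get $w(f')\ge w(f)-E_w$. This gives the first claim because $E_v\le C$, and the second claim at these places. At any other place $w(dx)\le0$, so $w(f)\ge0$ implies $w(f')\ge0$.
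\end{proof}

\begin{lemma}\label{lem:lower}
For all $f_1,\dotsc,f_m\in L$,
\[v(\Wr(f_1,\dotsc,f_m))\ge\sum_{j=1}^mv(f_j)-C\binom m2.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deriv}, $v(f_j^{(i)})\ge v(f_j)-Ci$. Sum this inequality along each permutation in the expansion of the determinant.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $f_j=c_j\theta^{a_j}$ with $c_j\in\cL(\delta E)$ for $1\le j\le m$. If these elements are linearly independent over $K$, then
\[v(\Wr(f_1,\dotsc,f_m))\le\sum_{j=1}^mv(\theta^{a_j})+C\left(m\delta+\binom m2\right).\]
\end{lemma}

\begin{proof}
We have $(c\,\theta^a)'=(c'+c\sum_la_l\theta_l'/\theta_l)\,\theta^a$. By Lemma~\ref{lem:deriv} and induction on $i$, it follows that $f_j^{(i)}=c_{ij}\theta^{a_j}$ with $c_{ij}\in\cL((\delta+i)E)$. Hence the Wronskian equals $\det(c_{ij})\prod_j\theta^{a_j}$, and $\det(c_{ij})$ is a nonzero element of $\cL(sE)$ with $s=m\delta+\binom m2$. Its divisor of poles has degree at most $Cs$. Its divisor of zeros has the same degree, so $v(\det(c_{ij}))\le Cs$.
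\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Let $f_j=c_j\theta^{a_j}$. After renumbering, we may assume that $f_1,\dotsc,f_m$ is a basis of the $K$-span of the $f_j$, and that $S=\sum_{j\le m}\kappa_jf_j$ with $\kappa_j\in K$ and $\kappa_1\neq0$. Then
\[\Wr(S,f_2,\dotsc,f_m)=\kappa_1\Wr(f_1,\dotsc,f_m).\]
Since $v(c_j)\ge-C\delta$, Lemma~\ref{lem:lower} shows that the left-hand side has valuation at least
\[v(S)+\sum_{j=2}^mv(\theta^{a_j})-C(m-1)\delta-C\binom m2.\]
Applying Lemma~\ref{lem:upper} to the right-hand side gives
\[v(S)\le v(\theta^{a_1})+C\bigl((2m-1)\delta+m(m-1)\bigr),\]
and $m\le t$.
\end{proof}

The algorithms use this bound in the following form.

\begin{theorem}[Gap Theorem]\label{thm:gap}
Let $S$ be as in Theorem~\ref{thm:val}, and let $I,J$ be a partition of $\{1,\dotsc,t\}$ such that
\[v(\theta^{a_j})-v(\theta^{a_i})>Ct(t+3\delta)\qquad\text{for all }i\in I,\ j\in J.\]
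If $S=0$, then the subsums $S_I$ and $S_J$ indexed by $I$ and $J$ are both zero.
\end{theorem}

\begin{proof}
Suppose that $S_I\neq0$, and let $M=\max_{i\in I}v(\theta^{a_i})$. Theorem~\ref{thm:val} gives $v(S_I)\le M+Ct(t+2\delta)$. Every term of $S_J$ has valuation greater than $M+Ct(t+3\delta)-C\delta\ge v(S_I)$. Hence $S\neq0$. So $S=0$ forces $S_I=0$, and then $S_J=0$.
\end{proof}

\section{Uniform algorithms}\label{sec:algo}

By \emph{uniform} $\TC$ we mean the $\mathsf{DLOGTIME}$-uniform class. A problem \emph{reduces} to another if a function in uniform $\TC$ maps each instance of the first to a list of instances of the second, and the original instance is positive exactly when all those in the list are.

We use the following operations, all in uniform $\TC$: comparison, iterated addition, iterated multiplication and division with remainder of binary integers~\cite{HAB02}, and iterated multiplication in a fixed finite solvable group~\cite{BT88,BIS90}. Kronecker substitution gives the iterated product of dense integer polynomials in a fixed number of variables. The remainder of such a polynomial modulo a fixed polynomial that is monic in one variable is then in uniform $\TC$ as well. Indeed, the reversal of the divisor has the form $1-g$, and its inverse can be truncated to $1+g+\dotsb+g^D$.

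Let $L$ be a finitely generated field and $\Gamma$ a subgroup of $L^\times$ generated by a finite tuple $\gamma$. Let $\eta$ be a finite tuple of elements of $L$ that contains the $\gamma_l$ and their inverses. These data are fixed. An \emph{expression} is a sum
\begin{equation}\label{eq:expr}
S=\sum_{j=1}^tc_j(\eta)\,\gamma^{a_j},
\end{equation}
where the $c_j$ are integer polynomials in dense representation and the $a_j$ are integer vectors in binary. For a fixed tuple $\alpha=(\alpha_1,\dotsc,\alpha_\rho)$ of nonzero algebraic numbers, $\Zero(\alpha)$ is the following problem: given an integer Laurent polynomial $F$ in $\rho$ variables, as a list of coefficients and exponent vectors in binary, decide whether $F(\alpha)=0$.

\begin{theorem}\label{thm:expr}
Suppose that $L$ has characteristic zero. Let $\Gamma_0$ be the group of elements of $\Gamma$ that are algebraic over $\QQ$, and let $\alpha$ be a basis of $\Gamma_0$ modulo torsion. Then testing whether an expression is zero reduces to $\Zero(\alpha)$.
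\end{theorem}

\begin{proof}
The group $\Gamma/\Gamma_0$ is finitely generated and torsion-free, hence free. So $\Gamma$ is the direct product of a finite cyclic group, of the free group generated by $\alpha$, and of a free group with some basis $\theta=(\theta_1,\dotsc,\theta_r)$. We add to $\eta$ a generator of the cyclic group and the $\theta_l^{\pm1}$. After a fixed linear change of the exponents, and after moving the roots of unity into the coefficients, we have
\[S=\sum_{j=1}^tc_j(\eta)\,\alpha^{b_j}\theta^{a_j}.\]
Let $\delta\ge1$ bound the total degrees of the $c_j$. It is polynomial in the input length.

We first choose places that control the $a_j$. Let $x_1,\dotsc,x_d$ be a transcendence basis of $L$ over $\QQ$, and let $K_i$ be the algebraic closure in $L$ of $\QQ(x_l:l\neq i)$. Then $L$ is a function field in one variable over $K_i$. Suppose that $v(\theta^a)=0$ for every $i$ and every place $v$ of $L/K_i$. Then $\theta^a$ lies in every $K_i$, so all the derivations $\partial/\partial x_i$ vanish on it. They therefore vanish on the coefficients of its minimal polynomial over $\QQ(x_1,\dotsc,x_d)$. Thus $\theta^a\in\Gamma_0$, which means that $a=0$. It follows that we can fix $r$ such places $v_1,\dotsc,v_r$ for which the linear forms $a\mapsto v_l(\theta^a)$ are linearly independent. There is then a constant $C_0$ with
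\begin{equation}\label{eq:norm}
\|a\|_\infty\le C_0\max_l|v_l(\theta^a)|\qquad\text{for all }a\in\ZZ^r.
\end{equation}

For each $v_l$, choose a divisor $E$ of the corresponding function field as in Section~\ref{sec:val}, such that $\cL(E)$ contains $\eta$. The coordinates of $\alpha$ are constants of this function field, so $c_j(\eta)\alpha^{b_j}\in\cL(\delta E)$. Let $C$ bound the degrees of these $r$ divisors, and put $B=Ct(t+3\delta)$.

For each $l$, arrange the integers $v_l(\theta^{a_j})$ in increasing order, and make a cut between any two consecutive values that differ by more than $B$. Two indices are in the same \emph{class} if no cut separates them, for any $l$. The classes are defined by a first-order condition on comparisons, so they can be computed in uniform $\TC$. Each cut satisfies the hypothesis of Theorem~\ref{thm:gap} for $S$ and for every subsum of $S$. Performing the cuts one after the other, we see that $S=0$ if and only if the sum over each class is zero.

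Consider one class, with smallest index $j_0$. For $j$ in this class, \eqref{eq:norm} gives $\|a_j-a_{j_0}\|_\infty\le C_0tB$. We divide by $\theta^{a_{j_0}}$ and move the remaining powers of $\theta$ into the coefficients. We are left with a sum
\[S'=\sum_j\tilde c_j(\eta)\,\alpha^{b_j},\]
where the $\tilde c_j$ are dense polynomials whose degrees are bounded by an integer $D$ polynomial in the input length.

It remains to take coordinates. Let $R=\ZZ[\alpha][x_1,\dotsc,x_d]$. The field $L$ is generated over the fraction field of $R$ by one algebraic element $\omega$. After scaling $\omega$, its minimal polynomial $\mu$ is monic with coefficients in $R$. Fix a nonzero $q\in R$ such that $q\eta_l\in R[\omega]$ for all $l$. Represent $q$, $\mu$ and the $q\eta_l$ by fixed integer polynomials. By iterated multiplication and division by $\mu$, we compute integer polynomials $g_{j,u,s}$ such that
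\[q^D\tilde c_j(\eta)=\sum_{u}\sum_{0\le s<\deg\mu}g_{j,u,s}(\alpha)\,x^u\omega^s.\]
The elements $x^u\omega^s$ are linearly independent over $\QQ(\alpha)$. Therefore $S'=0$ if and only if $\sum_jg_{j,u,s}(\alpha)\alpha^{b_j}=0$ for all $u$ and $s$. These are polynomially many instances of $\Zero(\alpha)$.
\end{proof}

We now turn to groups. Let $G\le\GL_n(L)$ be finitely generated and solvable, in any characteristic. By the Lie--Kolchin--Mal'cev theorem, $G$ has a normal subgroup $H$ of finite index that is triangularizable over the algebraic closure of $L$~\cite[Chapter~3]{Weh73}. After conjugating and changing $L$, we may assume that $H$ is upper triangular and that $L$ is finitely generated. For $h\in H$, let $\tilde h=h/h_{11}$. The map $h\mapsto\tilde h$ is a homomorphism. Let $\Gamma$ be the group generated by the diagonal entries of the $\tilde h$, that is, by the ratios of eigenvalues of elements of $H$. It is finitely generated because $H$ is.

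\begin{definition}
In characteristic zero, the \emph{arithmetic rank} of the matrix group $G$ is the rank of the group of elements of $\Gamma$ that are algebraic over $\QQ$.
\end{definition}

Replacing $H$ by a subgroup of finite index replaces $\Gamma$ by a subgroup of finite index, so the arithmetic rank does not depend on the choice of $H$.

\begin{proposition}\label{prop:reduction}
In any characteristic, $\PWP(G)$ reduces to testing expressions for zero, for the group $\Gamma$ above and a suitable tuple $\eta$.
\end{proposition}

\begin{proof}
By inverting words, we may assume that all $e_i\ge0$. We first pass from $G$ to $H$, following~\cite{LW19}. Let $m=[G:H]$, and fix a set of coset representatives containing $1$. For a representative $\tau$ and a generator $\sigma$, write $\tau\sigma=h(\tau,\sigma)\tau'$ with $h(\tau,\sigma)\in H$ and $\tau'$ a representative. Applying this rule letter by letter rewrites $\tau w$ as $h(\tau,w)\tau''$, where $h(\tau,w)$ is a word in the finitely many $h(\tau,\sigma)$. Only the cosets of the prefixes of $\tau w$ are needed for this. Since $G/H$ is a finite solvable group, they can be computed in uniform $\TC$.

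Write $e_i=my_i+z_i$ with $0\le z_i<m$, and let $\tau_i$ represent the coset of $w_1^{z_1}\dotsm w_i^{z_i}$, with $\tau_0=1$. As $w_i^m$ lies in the normal subgroup $H$, we have
\[\tau_{i-1}w_i^{e_i}=h(\tau_{i-1},w_i^m)^{y_i}\,h(\tau_{i-1},w_i^{z_i})\,\tau_i.\]
So the input is trivial if and only if $\tau_k=1$ and an explicit power word over $H$ is trivial.

Assume from now on that the input is a power word over $H$. Each of its diagonal entries lies in a fixed finitely generated abelian group. We test by iterated addition of exponent vectors whether they all equal $1$. If they do, the input equals $A_1^{e_1}\dotsm A_k^{e_k}$ with $A_i=\tilde w_i$, and it remains to test the entries above the diagonal. Let $\eta$ consist of the $\gamma_l^{\pm1}$ and of the entries of the matrices $\tilde h$ for the generators $h$ of $H$. For upper triangular matrices $M_1,\dotsc,M_\ell$,
\begin{equation}\label{eq:paths}
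(M_1\dotsm M_\ell)_{ab}=\sum_{a=i_0\le i_1\le\dotsb\le i_\ell=b}\ \prod_{s=1}^\ell(M_s)_{i_{s-1}i_s}.
\end{equation}
This sum has $O(\ell^{n-1})$ terms, and each term has at most $n-1$ off-diagonal factors. In particular, we can compute the entries of every $A_i$ as dense polynomials in $\eta$.

Let $A$ be one of the $A_i$, let $e$ be its exponent, and let $\lambda_1,\dotsc,\lambda_n$ be its diagonal entries. We know the exponent vectors of the $\lambda_a$ with respect to $\gamma$, so we can decide which of them are equal. Put
\[\Delta(A)=\prod_{(a,b):\,\lambda_a\neq\lambda_b}(\lambda_a-\lambda_b)^n\neq0.\]
For an eigenvalue $\lambda$ of multiplicity $m_\lambda$, let $\chi_\lambda(z)=\prod_{b:\,\lambda_b\neq\lambda}(z-\lambda_b)$. Let $T_\lambda$ be the expansion of $z^e/\chi_\lambda(z)$ in powers of $z-\lambda$, truncated below order $m_\lambda$. Then $z^e$ is congruent to $\sum_\lambda\chi_\lambda T_\lambda$ modulo the characteristic polynomial of $A$. Moreover $z^e=\sum_s\binom es\lambda^{e-s}(z-\lambda)^s$, and the coefficients of order less than $n$ in the expansion of $1/\chi_\lambda$ have denominators dividing $\Delta(A)$. By the Cayley--Hamilton theorem,
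\[\Delta(A)A^e=\sum_\lambda\sum_{s<n}\binom es\lambda^e\,B_{\lambda,s}.\]
Here the entries of $B_{\lambda,s}$ are integer polynomials in $\lambda^{-1}$ and in the entries of $A$. These polynomials depend only on $n$ and on which $\lambda_a$ are equal. Thus each entry of $\Delta(A)A^e$ is an expression with a bounded number of terms, and each diagonal entry is the single term $\Delta(A)\lambda_a^e$.

Finally, apply~\eqref{eq:paths} to the matrices $\Delta(A_i)A_i^{e_i}$, $1\le i\le k$. At most $n-1$ factors in each product have more than one term. So each entry is an expression with $O(k^{n-1})$ terms, and we compute it by iterated multiplication of the coefficients and iterated addition of the exponents. As $\prod_i\Delta(A_i)\neq0$, it vanishes exactly when the corresponding entry of the input does.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated solvable linear group in characteristic zero, of arithmetic rank $\rho$. Then $\PWP(G)$ reduces to $\Zero(\alpha)$ for a tuple $\alpha$ of $\rho$ algebraic numbers. If $\rho\le1$, then $\PWP(G)$ is in uniform $\TC$.
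\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:expr}. For $\rho=0$, an instance of $\Zero(\alpha)$ is a sum of integers. For $\rho=1$, we multiply by a monomial to remove negative exponents. Testing whether a sparse univariate integer polynomial vanishes at a fixed algebraic number is in uniform $\TC$ by~\cite[Section~2]{GLZ23}.
\end{proof}

For instance, let $p$ be a prime and $f\in\ZZ[x_1,\dotsc,x_d]$ a primitive polynomial. By Gauss's lemma, the only algebraic units of the ring $\ZZ[x_1,\dotsc,x_d][1/(pf)]$ are the $\pm p^i$. So the theorem gives uniform $\TC$ for every finitely generated group of triangular matrices over this ring. One such group is Baumslag's finitely presented metabelian group~\cite{Bau72}, which is generated by
\[\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1+x&0\\0&1\end{pmatrix}.\]
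For this particular group, a polynomial-time algorithm can also be derived from the identity test of~\cite{CGKPS13}. The class $\TC$ cannot be lowered, since the word problem of an infinite finitely generated solvable linear group is already $\TC$-hard~\cite{KL18}.

The reduction of Theorem~\ref{thm:main} has a converse. Let $T(\alpha)$ be the metabelian group generated by $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and the matrices $d_l=\left(\begin{smallmatrix}\alpha_l&0\\0&1\end{smallmatrix}\right)$.

\begin{corollary}\label{cor:equiv}
Let $\mathcal C$ be uniform $\TC$ or $\mathsf P$. The following are equivalent.
\begin{enumerate}
\item $\PWP(G)\in\mathcal C$ for every finitely generated solvable linear group $G$ in characteristic zero.
\item $\PWP(T(\alpha))\in\mathcal C$ for every tuple $\alpha$ of nonzero algebraic numbers.
\item $\Zero(\alpha)\in\mathcal C$ for every such tuple.
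\end{enumerate}
\end{corollary}

\begin{proof}
The second statement is a special case of the first, and the third implies the first by Theorem~\ref{thm:main}. Write $d^b=\prod_ld_l^{b_l}$. The power word $\prod_jd^{b_j}u^{c_j}d^{-b_j}$ is unipotent, and its upper right entry is $\sum_jc_j\alpha^{b_j}$. So $\Zero(\alpha)$ reduces to $\PWP(T(\alpha))$.
\end{proof}

\begin{remark}
We do not know whether $\Zero(2,3)$ is in $\mathsf P$. A Gap Theorem for the point $(2,3)$ with a polynomial threshold, applied to the binary expansion of $3^b$, would show that this expansion has $b^{\Omega(1)}$ nonzero digits.
\end{remark}

\section{Non-uniform circuits}\label{sec:nonuniform}

In this section we remove all restrictions on the field and on the arithmetic rank, at the cost of uniformity. One finite ring detects all nonzero expressions of a given length, by a counting argument in the style of Adleman~\cite{Adl78}. Exponentiation in that ring is not an obstacle, because the bases are fixed and their repeated squares can be built into the circuit.

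\begin{theorem}\label{thm:nonuniform}
The power word problem of every finitely generated solvable linear group, over any field, is in non-uniform $\TC$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to test expressions of bit length at most $N$. There are $2^{O(N)}$ of them. Since $\eta$ contains the $\gamma_l^{\pm1}$, each is an integer combination of monomials in $\eta$ of degree $2^{O(N)}$.

Let $Z$ be $\ZZ$ or $\FF_p$, according to the characteristic. The prime field is perfect, so $L$ has a separating transcendence basis $x=(x_1,\dotsc,x_d)$ and is generated over the fraction field of $Z[x]$ by one element $\omega$. We may assume that the minimal polynomial $\mu$ of $\omega$ is monic over $Z[x]$. Fix a nonzero $q\in Z[x]$ with $q\eta_l\in Z[x][\omega]$ for all $l$. Multiplication by $q\eta_l$ is given in the basis $(\omega^s)_{s<\deg\mu}$ by a fixed matrix over $Z[x]$. So the value of each expression has the form
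\[q^{-D}\sum_{s<\deg\mu}f_s(x)\,\omega^s,\qquad f_s\in Z[x],\]
where the degrees of the $f_s$ and the bit lengths of their coefficients are $2^{O(N)}$.

For each nonzero expression choose one nonzero $f_s$, and let $\Pi$ be the product of $q$ and of all the chosen polynomials. The degree of $\Pi$ and the bit lengths of its coefficients are again $2^{O(N)}$. We claim that there are a finite field $\FF$ with $2^{O(N)}$ elements and a point $\xi\in\FF^d$ such that $\Pi(\xi)\neq0$. It is enough that $|\FF|>\deg\Pi$ and that the image of $\Pi$ in $\FF[x]$ be nonzero. In characteristic $p$, take a large enough extension of $\FF_p$. In characteristic zero, a nonzero coefficient of $\Pi$ has $2^{O(N)}$ prime divisors. By Chebyshev's bound, some prime between $\deg\Pi+1$ and $2^{O(N)}$ does not divide it, and we take the field of that order.

The substitution $x\mapsto\xi$, $\omega\mapsto T$ defines a ring homomorphism
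\[Z[x][1/q][\omega]\longrightarrow\mathcal A=\FF[T]/(\mu(\xi,T)).\]
By the choice of $\xi$, an expression of length at most $N$ is zero if and only if its image in $\mathcal A$ is zero.

Represent the elements of $\mathcal A$ by integer polynomials in $T$ and in a generator of $\FF$ over its prime field. We build into the circuit the images of all $\eta_l^{2^i}$ for $i=O(N)$. The image of a monomial in $\eta$ is a product of $O(N)$ of these polynomials, selected by the bits of its exponents. So a representative of the image of the expression can be computed by iterated multiplication and addition. Reducing it to normal form is a fixed linear map modulo the characteristic of $\FF$, whose matrix has polynomial size and is also built in.
\end{proof}

Wehrfritz proved that every finitely generated metabelian group embeds in a finite direct product of linear groups~\cite{Weh80}. Its projections to the factors are finitely generated and solvable, and a power word is trivial when all its projections are. This gives the following.

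\begin{corollary}
The power word problem of every finitely generated metabelian group is in non-uniform $\TC$.
\end{corollary}

\section{Positive characteristic}\label{sec:charp}

The identity $(1+x)^{p^i}-1=x^{p^i}$ shows that Theorem~\ref{thm:val} has no analogue in characteristic $p$. Instead of looking for gaps, we read all the exponents in base $p$, one digit at a time.

\begin{theorem}\label{thm:charp}
The power word problem of every finitely generated solvable linear group over a field of positive characteristic is in deterministic polynomial time.
\end{theorem}

Let $x=(x_1,\dotsc,x_d)$ be a separating transcendence basis of $L$ over $\FF_p$. The monomials $x^u$ with $u\in\{0,\dotsc,p-1\}^d$ form a basis of $L$ over $L^p$. So the equation
\[f=\sum_ux^u\Lambda_u(f)^p\]
defines $\FF_p$-linear maps $\Lambda_u\colon L\to L$, the Cartier operators. They satisfy $\Lambda_u(fg^p)=\Lambda_u(f)g$, and $f=0$ if and only if $\Lambda_u(f)=0$ for all $u$. They map polynomials in $x$ of degree at most $D$ to polynomials of degree at most $D/p$. We call $b$ a \emph{digit vector} if its coordinates lie in $\{0,\dotsc,p-1\}$. The next lemma is a form of a finiteness statement in~\cite{Der07,AB12}.

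\begin{lemma}\label{lem:stable}
There is a finite-dimensional $\FF_p$-subspace $V$ of $L$ which contains $1$ and satisfies $\Lambda_u(\eta^bV)\subseteq V$ for all $u$ and all digit vectors $b$.
\end{lemma}

\begin{proof}
Let $\omega_1=1,\omega_2,\dotsc,\omega_m$ be a basis of $L$ over $\FF_p(x)$. By separability, $\omega_1^p,\dotsc,\omega_m^p$ is also a basis. So there is a nonzero $q\in\FF_p[x]$ such that, for every digit vector $b$ and every $l$,
\[q^{p-1}\eta^b\omega_l=\sum_{s=1}^mg_{b,l,s}\,\omega_s^p\qquad\text{with }g_{b,l,s}\in\FF_p[x].\]
Let $D$ bound the degrees of $q$ and of the $g_{b,l,s}$. Let $V$ be spanned by the elements $f\omega_l/q$, where $f\in\FF_p[x]$ has degree at most $D$. Then $1\in V$, and
\[\Lambda_u\Bigl(\eta^b\,\frac{f\omega_l}q\Bigr)=\Lambda_u\Bigl(\sum_sfg_{b,l,s}\Bigl(\frac{\omega_s}q\Bigr)^p\Bigr)=\sum_s\Lambda_u(fg_{b,l,s})\,\frac{\omega_s}q.\]
This element lies in $V$ because $2D/p\le D$.
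\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
By Proposition~\ref{prop:reduction}, it suffices to test an expression for zero. Expanding its coefficients, we write it as $S=\sum_{j=1}^tc_j\eta^{a_j}$, where $c_j\in\FF_p$ and the $a_j$ have nonnegative coordinates. Let $a_j^{(i)}=\lfloor a_j/p^i\rfloor$, coordinate by coordinate. Then $a_j^{(i)}=b_{j,i}+p\,a_j^{(i+1)}$ for a digit vector $b_{j,i}$.

We define subspaces $U_i\subseteq V^t$. The space $U_0$ is spanned by $(c_1,\dotsc,c_t)$. The space $U_{i+1}$ is spanned by the vectors
\[\bigl(\Lambda_u(\eta^{b_{1,i}}f_1),\dotsc,\Lambda_u(\eta^{b_{t,i}}f_t)\bigr),\]
for all $u$ and all $(f_1,\dotsc,f_t)\in U_i$. It is contained in $V^t$ by Lemma~\ref{lem:stable}. We claim that for every $i$,
\[S=0\iff\sum_jf_j\,\eta^{a_j^{(i)}}=0\ \text{ for all }(f_1,\dotsc,f_t)\in U_i.\]
This is clear for $i=0$. The induction step follows from the identity
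\[\Lambda_u\Bigl(\sum_jf_j\,\eta^{a_j^{(i)}}\Bigr)=\sum_j\Lambda_u(\eta^{b_{j,i}}f_j)\,\eta^{a_j^{(i+1)}},\]
since an element of $L$ is zero exactly when all its images under the $\Lambda_u$ are.

The maps $f\mapsto\Lambda_u(\eta^bf)$ on $V$ are given by finitely many fixed matrices over $\FF_p$. A basis of $U_i$ has at most $t\dim V$ elements, so Gaussian elimination computes a basis of $U_{i+1}$ from it in polynomial time. After a number $i$ of steps bounded by the bit length of the exponents, all the $a_j^{(i)}$ are zero. We then check whether $\sum_jf_j=0$ for each basis vector of $U_i$.
\end{proof}

In particular, for $\mathcal C=\mathsf P$, the words ``in characteristic zero'' can be deleted from Corollary~\ref{cor:equiv}. We also obtain a result for metabelian groups that need not be linear.

\begin{corollary}
If $G$ is a finitely generated metabelian group whose commutator subgroup is a torsion group, then $\PWP(G)$ is in deterministic polynomial time.
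\end{corollary}

\begin{proof}
Embed $G$ in a finite product of linear groups~\cite{Weh80}. Theorem~\ref{thm:charp} handles the projections in positive characteristic. Consider a projection in characteristic zero, and let $H$ be a triangular normal subgroup of finite index in it. The commutator subgroup of $H$ is both unipotent and torsion, so it is trivial. The first step of the proof of Proposition~\ref{prop:reduction} then reduces the problem to the finitely generated abelian group $H$, where it amounts to adding integer vectors.
\end{proof}

\end{document}
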